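\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dG}{d\Gamma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\bf Ground States in Non-relativistic Quantum Electrodynamics by Energy Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An atom coupled to the quantized radiation field has a ground state whenever it
costs energy to remove some of its electrons, no matter how large the
fine-structure constant and the ultraviolet cutoff are. We give a short,
self-contained proof of this theorem of Griesemer, Lieb and Loss. It consists in
splitting off finitely many field modes and comparing energies. It needs no
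photon mass, no pull-through formula, no regularity in the photon momentum and
no localization of photons in position space.
\end{abstract}

\section{INTRODUCTION}

An atom loses energy by emitting photons, and one expects this process to end in
a state of lowest energy. Griesemer, Lieb and Loss \cite{GLL} proved that such a
state exists in non-relativistic quantum electrodynamics, for arbitrary values of
the parameters, as soon as
\begin{equation}\label{binding}
E^V(N)<E^V(N')+E^0(N-N')\qquad\text{for } 0\le N'<N .
\end{equation}
Here $E^V(n)$ and $E^0(n)$ are the lowest energies of $n$ particles with and
without the external potential.

The theorem is hard because no gap separates $E^V(N)$ from the rest of the
spectrum. One has to find a minimizing sequence in which the particles do not
escape, the photons do not escape, and soft photons do not accumulate. Our purpose
is to show that one elementary energy estimate takes care of all three.

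For weak coupling the theorem is due to Bach, Fr\"ohlich and Sigal \cite{BFS2},
and for confined particles coupled linearly to an infrared regular field see
G\'erard \cite{Ge}. The proof in \cite{GLL} runs as follows. The photons are given
a mass and are localized in position space, which yields ground states $\Phi_m$
of the massive model and their exponential decay. The pull-through formula for
$a(k)\Phi_m$ then gives a bound on the photon number, and its derivative in $k$
gives the compactness needed to let $m\to0$. Griesemer \cite{Gr} later proved
exponential decay directly in the massless model, relying on the photon
localization of \cite{GLL}. The compactness step has also been improved. Matte
\cite{Ma}, and Hasler, Hinrichs and Siebert \cite{HHS} for the spin boson model,
work with differences of $a(k)\Phi$ instead of derivatives. These arguments still
start from eigenvectors of approximating Hamiltonians and from the pull-through
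formula, as do all proofs for arbitrary coupling that we know of. The verification
of (\ref{binding}) is a separate question, which we do not address. It is carried
out in \cite{GLL} for one particle and in \cite{BCV,LL} for atoms and molecules.

Our argument uses trial vectors only. Single out finitely many field modes and
suppose that the particles couple to the remaining ones with strength $t$.
Discarding the remaining modes changes the interaction energy by $O(t)$ and saves
their field energy. The total cannot fall below $E^V(N)$, so an approximate
minimizer has a field energy of only $O(t)$ in the discarded modes. In a suitable
gauge, localized particles couple to the photons of energy below $\kappa$ with
strength $\kappa^{3/2}$. The number of photons of energy about $\kappa$ is
therefore $O(\kappa^{1/2})$, which is summable over a geometric sequence of scales.
The same estimate counts the hard photons outside the chosen modes, and so it gives
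compactness as well. Finally, a distant particle hardly couples to finitely many
given modes, by the Riemann--Lebesgue lemma. Hence the same splitting of the field
also separates two clusters, and turns (\ref{binding}) into localization of the
particles.

Several ingredients are borrowed. The splitting of Fock space is the one used in
\cite{DG,GLL}, here with a projection in place of a spatial cutoff. Approximating
the photon energy by a step function goes back to \cite{GJ,BFS1}, and geometric
infrared scales appear in the perturbative constructions \cite{Pi,BFP}. The gauge
transformation is a variant of Sigal's bounded version \cite{Sig} of the one in
\cite{BFS2,GLL}. The cutoffs on the particles are of the usual IMS and Agmon type
\cite{CFKS,Ag}, and the search for an empty shell is a familiar $N$-body device.
Closest to our infrared bound are two estimates on the removal of soft photons.
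Griesemer \cite{Gr} bounds its cost by $O(\kappa^{1/2})$ in the Coulomb gauge.
Csirik, Laestadius, Penz and Tellgren \cite{CLPT} remove soft photons at a
controlled cost in order to minimize the energy over mixed states of prescribed
density and current, and they bound the number of soft photons in such minimizers.
What we add is the use of finite rank projections, through which a single
comparison gives the cluster bound, the number bound and compactness.

Section \ref{sec:def} contains the model and Theorem \ref{t1}. The comparison
estimate is proved in Section \ref{sec:split}. It is applied to the particles in
Section \ref{sec:loc} and to the photons in Section \ref{sec:ir}, and Section
\ref{sec:proof} concludes the proof. Two routine facts are checked in the Appendix.
None of the results just discussed is used.

\section{DEFINITIONS AND MAIN THEOREM}\label{sec:def}

Let $\F$ be the bosonic Fock space over $\h=L^2(\R^3\times\{1,2\})$, and let
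$\HH=\bigwedge^NL^2(\R^3;\C^2)\otimes\F$. We regard $\psi\in\HH$ as a function of
$X=(x_1,\dots,x_N)$ with values in spin space tensor Fock space. The norm and inner
product of these values are written $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and
those of $\HH$ and $\h$ are written $\|\cdot\|$ and $(\cdot,\cdot)$. The
Hamiltonian is
\begin{equation}\label{ham}
H^V=\sum_{j=1}^N\Big\{\big(p_j+\sqrt\alpha A(x_j)\big)^2
+\frac g2\sqrt\alpha\,\sigma_j\cdot B(x_j)\Big\}+V(X)+I(X)+H_f ,
\end{equation}
where $p_j=-i\nabla_{x_j}$, $\alpha\ge0$ and $g\in\R$.

The field energy is $H_f=\dG(\omega)$. The cases considered in \cite{GLL} are
$\omega(k)=\sqrt{k^2+m^2}$ with $m\ge0$. We only assume that $\omega$ is
continuous, even and positive for $k\neq0$, and that $\omega(k)\ge c|k|$ for
$|k|<\Lambda$ with some $c>0$. Here $\Lambda<\infty$ is the ultraviolet cutoff.
With $\phi(f)=a(f)+a^*(f)$, the fields are $\sqrt\alpha A(x)=\phi(G^A_x)$ and
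$\frac g2\sqrt\alpha B(x)=\phi(G^B_x)$, where
\begin{equation}\label{G}
G^A_x(k,\lambda)=\gamma(k)\,\eps_\lambda(k)\,e^{-ik\cdot x},\qquad
G^B_x=-\frac{ig}{2}\,k\wedge G^A_x .
\end{equation}
The function $\gamma(k)$ equals $\sqrt{\alpha/|k|}$ for $|k|<\Lambda$ and zero
otherwise. The polarization vectors $\eps_\lambda(k)$ are real, orthonormal,
perpendicular to $k$ and measurable.

For each particle number $n\le N$, the external potential is $V=\sum_jv(x_j)$ and
the interaction $I$ is a symmetric function of the positions. Both are real and
locally integrable. For $\beta\subset\{1,\dots,N\}$ write $X_\beta=(x_j)_{j\in\beta}$.
The hypotheses, which are those of \cite{GLL}, are the following.
\begin{itemize}
\item[(P1)] $v_-(x)\to0$ as $|x|\to\infty$.
\item[(P2)] For each $\beta$, the negative part of the intercluster interaction
$I(X)-I(X_\beta)-I(X_{\beta^c})$ tends to zero as
$\min_{i\in\beta,\,j\notin\beta}|x_i-x_j|\to\infty$.
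\item[(P3)] For each $\eps>0$ there is an $a(\eps)$ with
$V_-+I_-\le\eps\sum_jp_j^2+a(\eps)$ as quadratic forms.
\end{itemize}
The infimum of the spectrum of the $n$-particle Hamiltonian $H^V(n)$ is $E^V(n)$.
Setting $v=0$ gives $H^0(n)$ and $E^0(n)$. In particular $H^V(0)=H_f$ and
$E^V(0)=0$.

We work with quadratic forms throughout. Let $\h_\omega\subset\h$ be the space with
norm $\|f\|_\omega^2=\|f\|^2+\|\omega^{-1/2}f\|^2$, and note that
$\gamma\in\h_\omega$. The Schwarz inequality gives
$|a(f)\xi|\le\|\omega^{-1/2}f\|\,|H_f^{1/2}\xi|$, and then the commutation relations
give
\begin{equation}\label{field}
|\phi(f)\xi|\le2\|f\|_\omega\,|(H_f+1)^{1/2}\xi| .
\end{equation}
By a {\it coupling} we mean a bounded continuous map
$x\mapsto G_x=(G^A_x,G^B_x,G^E_x)$ into $\h_\omega^3\times\h_\omega^3\times\h_\omega$,
and $\|G_x\|_\omega$ is the sum of the norms of its seven components. The coupling
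of (\ref{ham}) is (\ref{G}) with $G^E=0$. A nonzero $G^E$ will arise from a change
of gauge. Define the densities
\begin{align}
T_\psi(X)&=\sum_{j=1}^N\Big\{\big|\big(p_j+\phi(G^A_{x_j})\big)\psi\big|^2
+\big\langle\psi,\big(\sigma_j\cdot\phi(G^B_{x_j})+\phi(G^E_{x_j})\big)\psi\big\rangle\Big\}
+|H_f^{1/2}\psi|^2,\label{T}\\
e_\psi(X)&=|\nabla\psi|^2+|(H_f+1)^{1/2}\psi|^2 ,\nonumber
\end{align}
where $\psi$ stands for $\psi(X)$. Let $Q$ be the set of $\psi\in\HH$ for which
$e_\psi$ and $(V_++I_+)|\psi|^2$ are integrable. By Lemma \ref{lm:form},
\[
q[\psi]=\int\big\{T_\psi+(V+I)|\psi|^2\big\}\,dX
\]
is closed and bounded below on $Q$, and it is the form of the Friedrichs extension
of (\ref{ham}), which we take as the definition of $H^V$. We abbreviate $E=E^V(N)$
and
\[
h[\psi]=q[\psi]-E\|\psi\|^2\ge0 .
\]
The same lemma gives
\begin{equation}\label{coercive}
\int e_\psi\,dX\le C\big(h[\psi]+\|\psi\|^2\big).
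\end{equation}
The letter $C$ denotes constants that depend only on the model.

\begin{thm}[Binding implies a ground state]\label{t1}
Let $N$, $\alpha$, $g$ and $\Lambda$ be arbitrary. If (P1)--(P3) and (\ref{binding})
are satisfied, then $E^V(N)$ is an eigenvalue of $H^V$.
\end{thm}

The proof applies without change to bosons and to distinguishable particles. The
hypotheses of the theorem are in force from now on.

\section{SPLITTING OFF FINITELY MANY MODES}\label{sec:split}

We first choose the modes. For an orthogonal projection $P$ we write $P^\perp=1-P$.

\begin{lm}[Choice of modes]\label{lm:modes}
Let $K\subset\h_\omega$ be compact and $0<\eps\le1$. There is an orthogonal
projection $P$ in $\h$, with finite dimensional range contained in $\h_\omega$, such
that $\|P^\perp f\|_\omega\le\eps$ for all $f\in K$ and
\begin{equation}\label{P}
P\omega P+P^\perp\omega P^\perp\le(1+\eps)\,\omega,\qquad
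\|Pf\|_\omega,\ \|P^\perp f\|_\omega\le2\|f\|_\omega\quad(f\in\h_\omega).
\end{equation}
If the functions in $K$ vanish where $\omega<\kappa$, then so do those in the range
of $P$.
\end{lm}

\begin{proof}
Choose $f_1,\dots,f_n$ such that every $f\in K$ satisfies
$\|f-f_i\|_\omega\le\eps/2$ for some $i$. We can take each $f_i$ to be an element of
$K$ cut off to a set $\{a\le\omega\le b\}$ with $0<a<b<\infty$. For
$l\in\mathbb Z$ let $\chi_l$ be the characteristic function of
$\{(1+\eps)^{l-1}<\omega\le(1+\eps)^l\}$, and put $\omega'=\sum_l(1+\eps)^l\chi_l$.
Then $\omega\le\omega'\le(1+\eps)\omega$.

Let $P$ project onto the span of the functions $\chi_lf_i$, only finitely many of
which are nonzero. It commutes with every $\chi_l$, hence with $\omega'$. Thus
$P\omega P+P^\perp\omega P^\perp\le\omega'$, and $P$ and $P^\perp$ are contractions
for the norm $\|\cdot\|_{\omega'}$. This proves (\ref{P}). Finally,
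$P^\perp f=P^\perp(f-f_i)$.
\end{proof}

Let $U:\F\to\F\otimes\F$ be the isometry that sorts the photons according to $P$,
that is, the canonical identification of $\F$ with
$\F(P\h)\otimes\F(P^\perp\h)\subset\F\otimes\F$. With subscripts indicating the
factor on which an operator acts,
\begin{equation}\label{U}
\begin{gathered}
U\phi(f)=\big(\phi_1(Pf)+\phi_2(P^\perp f)\big)U,\\
U^*H_{f,1}U=\dG(P\omega P),\qquad U^*H_{f,2}U=\dG(P^\perp\omega P^\perp).
\end{gathered}
\end{equation}
These identities are immediate for states with finitely many photons. By (\ref{P})
and (\ref{field}) they extend to the form domain of $H_f$, the last two as forms.

Given $\beta\subset\{1,\dots,N\}$, we let the particles in $\beta$ interact with the
first field and the others with the second. More precisely, if $\Psi(X)$ takes values
in spin space tensor $\F\otimes\F$, then $T^\beta_\Psi$ is defined by (\ref{T}) with
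$\phi_1$ in place of $\phi$ for $j\in\beta$, with $\phi_2$ in place of $\phi$ for
$j\notin\beta$, and with $H_{f,1}+H_{f,2}$ in place of $H_f$.

\begin{lm}[Energy comparison]\label{lm:split}
Let $G$ be a coupling and let $P$ satisfy (\ref{P}) with $0<\eps\le1$. For
$\psi\in Q$ and almost every $X$,
\[
T^\beta_{U\psi}(X)\le T_\psi(X)+C\Big(\eps+\sum_{j\in\beta}\|P^\perp G_{x_j}\|_\omega
+\sum_{j\notin\beta}\|PG_{x_j}\|_\omega\Big)e_\psi(X),
\]
where $C$ depends only on $N$ and $\sup_x\|G_x\|_\omega$.
\end{lm}

\begin{proof}
By (\ref{P}) and (\ref{U}), the field energy of $U\psi(X)$ is at most $1+\eps$ times
that of $\psi(X)$. Also by (\ref{U}),
\begin{align*}
\phi_1(f)U-U\phi(f)&=\big(\phi_1(P^\perp f)-\phi_2(P^\perp f)\big)U,\\
\phi_2(f)U-U\phi(f)&=\big(\phi_2(Pf)-\phi_1(Pf)\big)U .
\end{align*}
Write $d_j=\|P^\perp G_{x_j}\|_\omega$ for $j\in\beta$ and $d_j=\|PG_{x_j}\|_\omega$
otherwise, so that $d_j\le C$. In the $j$th term of $T^\beta_{U\psi}$ we move $U$ to
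the left. It commutes with $p_j$ and $\sigma_j$, and by (\ref{field}) each field
operator leaves a remainder of norm at most $Cd_je_\psi^{1/2}$. The vectors $\psi$ and
$(p_j+\phi(G^A_{x_j}))\psi$ have norm at most $Ce_\psi^{1/2}$. As $U$ is an isometry,
the $j$th terms of $T^\beta_{U\psi}$ and $T_\psi$ differ by at most $Cd_je_\psi$.
\end{proof}

\section{LOCALIZATION OF THE PARTICLES}\label{sec:loc}

The goal of this section is Theorem \ref{thm:loc}, which takes the place of
exponential decay and holds for every vector of finite energy. The binding condition
is used only in Lemma \ref{lm:gap}.

\begin{lm}[Cost of a cutoff]\label{lm:cut}
Let $u(X)$ be a symmetric Lipschitz function with $0\le u\le1$ and
$|\nabla u|\le\eta$. Then
$h[u\psi]\le2h[\psi]+2\eta^2\|\psi\|^2$ for all $\psi\in Q$.
\end{lm}

\begin{proof}
The function $w=(2-u^2)^{1/2}$ also has $|\nabla w|\le\eta$. Since
$u\nabla u+w\nabla w=0$, expanding the squares in (\ref{T}) gives the IMS formula
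\[
h[u\psi]+h[w\psi]=2h[\psi]+\int\big(|\nabla u|^2+|\nabla w|^2\big)|\psi|^2\,dX .
\]
Now drop $h[w\psi]\ge0$.
\end{proof}

\begin{lm}[Gap at infinity]\label{lm:gap}
There are $\delta>0$ and $R<\infty$ such that $h[\psi]\ge\delta\|\psi\|^2$ for every
$\psi\in Q$ that vanishes for $|X|\le R$.
\end{lm}

\begin{proof}
Put $\Delta=\min_{N'<N}\{E^V(N')+E^0(N-N')\}-E$, which is positive by (\ref{binding}).

{\bf Step 1.} We show that for every $r>0$ there is an $r'>r$ such that
\begin{equation}\label{shell}
\Delta\|\psi\|^2\le4h[\psi]
\end{equation}
whenever $\psi\in Q$ vanishes outside the union of the sets
\[
S_\beta=\{X:\ |x_j|\le r\text{ for }j\in\beta,\ \ |x_j|\ge r'\text{ for }j\notin\beta\},
\qquad\beta\neq\{1,\dots,N\}.
\]

Let $0<\eps\le1$, and apply Lemma \ref{lm:modes} to the components of the functions
$G_x$ with $|x|\le r$. By the Riemann--Lebesgue lemma, $G_x$ tends weakly to zero as
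$|x|\to\infty$. Since $P$ has finite rank, $\|PG_x\|_\omega\to0$. Using also (P1) and
(P2), we choose $r'$ so large that $\|PG_x\|_\omega\le\eps$ for $|x|\ge r'$ and
\begin{equation}\label{pot}
V(X_\beta)+I(X_\beta)+I(X_{\beta^c})\le V(X)+I(X)+\eps\qquad\text{on each }S_\beta .
\end{equation}

Let $\psi_\beta$ be the restriction of $\psi$ to $S_\beta$. These sets are a positive
distance apart, so the restriction costs no kinetic energy. The vector $U\psi_\beta$
is antisymmetric in the particles of $\beta$ and in those of $\beta^c$. By (\ref{pot})
and (P3) it lies in the form domain of
\[
H^V(|\beta|)\otimes1+1\otimes H^0(N-|\beta|),
\]
in which each cluster has its own Fock space. This operator is bounded below by
$E+\Delta$. Hence, by Lemma \ref{lm:split} and (\ref{pot}),
\[
(E+\Delta)\|\psi_\beta\|^2\le\int_{S_\beta}\big\{T_\psi+(V+I)|\psi|^2
+C\eps\,e_\psi\big\}\,dX .
\]
Summing over $\beta$ and using (\ref{coercive}) we get
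$\Delta\|\psi\|^2\le h[\psi]+C\eps(h[\psi]+\|\psi\|^2)$, where $C$ does not depend on
$\eps$. The choice $C\eps\le\min\{1,\Delta/2\}$ gives (\ref{shell}).

{\bf Step 2.} Among $N+1$ well separated shells, one contains no particle. To use
this, let $\rho^2=16(N+1)/\Delta$ and $r_0=\rho$. For $l=0,\dots,N$, let $r_l'$ be the
radius that Step 1 assigns to $r_l$, and put $r_{l+1}=r_l'+2\rho$ and
\[
u_l(X)=\min\Big\{1,\ \rho^{-1}\min_j\operatorname{dist}\big(|x_j|,[r_l,r_l']\big)\Big\}.
\]
Then $|\nabla u_l|\le1/\rho$. Each $|x_j|$ is at distance less than $\rho$ from at most
one of the $N+1$ intervals, so for every $X$ some $u_l(X)$ equals $1$. If $\psi$
vanishes for $|X|\le R=\sqrt N\,r_N$, then (\ref{shell}) applies to each $u_l\psi$.
With Lemma \ref{lm:cut},
\[
\Delta\|\psi\|^2\le\Delta\sum_{l=0}^N\|u_l\psi\|^2
\le8(N+1)\big(h[\psi]+\rho^{-2}\|\psi\|^2\big).
\]
This is the assertion with $\delta=\rho^{-2}$.
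\end{proof}

\begin{thm}[Localization bound]\label{thm:loc}
For all $\psi\in Q$ and $0<t\le1$,
\begin{equation}\label{loc}
\int\min\{1,t(1+|X|)\}\,e_\psi(X)\,dX\le C\big(h[\psi]+t\|\psi\|^2\big).
\end{equation}
\end{thm}

\begin{proof}
Let $u(X)=\min\{1,\sqrt t\,(|X|-R)_+\}$, so that $|\nabla u|\le\sqrt t$. By
(\ref{coercive}), Lemma \ref{lm:gap} and Lemma \ref{lm:cut}, in this order,
\[
\int e_{u\psi}\,dX\le C\big(h[u\psi]+\|u\psi\|^2\big)\le Ch[u\psi]
\le C\big(h[\psi]+t\|\psi\|^2\big).
\]
The weight in (\ref{loc}) is at most $u^2+(R+2)t$, and
$u^2e_\psi\le2e_{u\psi}+2t|\psi|^2$. The remaining term $(R+2)t\int e_\psi$ is bounded
by means of (\ref{coercive}).
\end{proof}

\section{AN INFRARED BOUND}\label{sec:ir}

We pass to a gauge in which particles near the origin couple weakly to soft photons.

\begin{lm}[Change of gauge]\label{lm:gauge}
There is a unitary operator $W$ on $\HH$, with $WQ=Q$ and $e_\psi\le Ce_{W\psi}$, such
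that
\[
q[W\psi]=\int\big\{\wt T_\psi+(V+I+b)|\psi|^2\big\}\,dX .
\]
Here $b(X)$ is a bounded function, and $\wt T$ is the density (\ref{T}) of a coupling
$\wt G$ that satisfies
\begin{equation}\label{soft}
|\wt G_x(k,\lambda)|\le C\gamma(k)\min\{1,\ \omega(k)(1+|x|)\}.
\end{equation}
\end{lm}

\begin{proof}
With $s=\omega(k)|x|$ and $\hat x=x/|x|$, define the real function
\[
\theta_x=\frac{x\cdot G^A_0}{1+s},\qquad\text{so that}\qquad
\nabla_x\theta_x=\frac{G^A_0}{1+s}-\frac{s}{(1+s)^2}(\hat x\cdot G^A_0)\,\hat x .
\]
Then
\begin{equation}\label{theta}
|\omega\theta_x|\le\gamma\min\{1,s\},\qquad
|\nabla_x\theta_x-G^A_0|\le2\gamma\min\{1,s\},
\end{equation}
and $x\mapsto\theta_x\in\h_\omega$ is $C^1$ by dominated convergence. Put
$\Theta_X=\sum_j\theta_{x_j}$ and $(W\psi)(X)=e^{-i\phi(\Theta_X)}\psi(X)$. This
preserves antisymmetry.

The function
\[
\sum_\lambda\theta_xG^A_y=\gamma^2\,\frac{x-(x\cdot k)k/k^2}{1+s}\,e^{-ik\cdot y}
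\]
turns into its complex conjugate under $k\to-k$, and so does its vector product with
$-ik$. Thus $(\theta_x,G^A_y)$ and $(\theta_x,G^B_y)$ are real. By Lemma
\ref{lm:weyl}, $W$ therefore commutes with $A$ and $B$, and $q[W\psi]$ has the stated
form with
\[
\wt G^A_x=G^A_x-\nabla_x\theta_x,\qquad \wt G^B_x=G^B_x,\qquad
\wt G^E_x=-i\omega\theta_x,\qquad b(X)=\|\omega^{1/2}\Theta_X\|^2 .
\]
By (\ref{theta}), $b\le2N^2\int\gamma^2/\omega\,dk<\infty$. The bound (\ref{soft})
follows from (\ref{theta}), from $|G^A_x-G^A_0|\le\gamma\min\{2,|k||x|\}$, and from
$|k|\le C\min\{1,\omega\}$ on the support of $\gamma$. Finally, Lemma \ref{lm:weyl},
(\ref{theta}) and (\ref{field}) give $e_{W\psi}\le Ce_\psi$, and the same holds for
$W^{-1}$ on replacing $\theta$ by $-\theta$. Since $|W\psi|=|\psi|$ pointwise, $WQ=Q$.
\end{proof}

Put $\wt h[\psi]=h[W\psi]$. This is a closed nonnegative form on $Q$ whose infimum
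over unit vectors is zero. Because $e_\psi\le Ce_{W\psi}$, the bounds (\ref{coercive})
and (\ref{loc}) remain true with $\wt h$ in place of $h$. Let $\Pi_\kappa$ be the
projection in $\h$ onto the functions supported in $\{\omega\ge\kappa\}$.

\begin{thm}[Infrared bound]\label{thm:ir}
For each $0<\kappa\le1$ there is a finite rank projection $P_\kappa\le\Pi_\kappa$ such
that
\begin{equation}\label{ir}
\big(\psi,\dG(P_\kappa^\perp\omega P_\kappa^\perp)\psi\big)
\le C\big(\wt h[\psi]+\kappa^{3/2}\|\psi\|^2\big)\qquad\text{for all }\psi\in Q .
\end{equation}
Moreover, there is a unit vector $\Phi_\kappa\in Q$ that contains no photons of energy
below $\kappa$ and satisfies $\wt h[\Phi_\kappa]\le C\kappa^{3/2}$. The constants do
not depend on $\kappa$.
\end{thm}

\begin{proof}
Let $t=\kappa^{3/2}$. On the support of $\gamma$, $\omega<\kappa$ implies
$|k|<\kappa/c$. So by (\ref{soft}),
\[
\|\Pi_\kappa^\perp\wt G_x\|_\omega^2\le C(1+|x|)^2(\kappa^2+\kappa)
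\int_{|k|<\kappa/c}\frac{dk}{|k|}\le Ct^2(1+|x|)^2 .
\]
Let $P=P_\kappa$ be the projection that Lemma \ref{lm:modes} provides for $\eps=t$ and
the components of the functions $\Pi_\kappa\wt G_x$ with $|x|\le1/t$. Then
\[
\|P^\perp\wt G_x\|_\omega\le C\min\{1,t(1+|x|)\}\qquad\text{for all }x .
\]
For $|x|\le1/t$ this follows from
$P^\perp\wt G_x=\Pi_\kappa^\perp\wt G_x+P^\perp\Pi_\kappa\wt G_x$, and for $|x|>1/t$
from (\ref{P}).

Expand $U\psi=\sum_i\psi_i\otimes\xi_i$ in an orthonormal basis $\{\xi_i\}$ of the
second Fock space. We have $\sum_i|\psi_i|^2=|\psi|^2$ and
$\sum_ie_{\psi_i}\le2e_\psi$ pointwise, so $\psi_i\in Q$. All photons of $\psi_i$ are
in the range of $P$. For $\beta=\{1,\dots,N\}$ no particle interacts with the second
field, and hence
\[
\wt T^\beta_{U\psi}=\sum_i\wt T_{\psi_i}
+\big\langle\psi,\dG(P^\perp\omega P^\perp)\psi\big\rangle .
\]
Apply Lemma \ref{lm:split} to $\wt G$, add $(V+I+b-E)|\psi|^2$ to both sides,
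integrate, and use (\ref{loc}). The result is
\begin{align}
\sum_i\wt h[\psi_i]+\big(\psi,\dG(P^\perp\omega P^\perp)\psi\big)
&\le\wt h[\psi]+C\int\min\{1,t(1+|X|)\}\,e_\psi\,dX\nonumber\\
&\le C\big(\wt h[\psi]+t\|\psi\|^2\big).\label{key}
\end{align}
Every term on the left is nonnegative, which proves (\ref{ir}).

Now take $\|\psi\|=1$ with $\wt h[\psi]\le t$. Then (\ref{key}) gives
$\sum_i\wt h[\psi_i]\le2Ct\sum_i\|\psi_i\|^2$. Hence some nonzero $\psi_i$ has
$\wt h[\psi_i]\le2Ct\|\psi_i\|^2$, and we set $\Phi_\kappa=\psi_i/\|\psi_i\|$.
\end{proof}

\section{PROOF OF THEOREM \ref{t1}}\label{sec:proof}

\begin{proof}
Write $\Pi_n$, $P_n$ and $\Phi_n$ for the objects belonging to $\kappa=4^{-n}$. Then
$\wt h[\Phi_n]\le C8^{-n}$, and $\int e_{\Phi_n}\le C$ by (\ref{coercive}).

{\bf Step 1.} We show that the photon states of the $\Phi_n$ are uniformly close to a
finite dimensional space. Since $P_l\le\Pi_{l+1}\le4^{l+1}\omega$,
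\[
\Pi_{l+1}-P_l=P_l^\perp\Pi_{l+1}P_l^\perp\le4^{l+1}P_l^\perp\omega P_l^\perp .
\]
For $l<n$, (\ref{ir}) therefore yields
\[
\big(\Phi_n,\dG(\Pi_{l+1}-P_l)\Phi_n\big)\le C\,4^{l+1}\big(8^{-n}+8^{-l}\big)\le C2^{-l}.
\]
Let $L<n$. Because $P_l\le\Pi_l$, we have
$P_L^\perp\le\Pi_n^\perp+\sum_{l=L}^{n-1}(\Pi_{l+1}-P_l)$. Moreover
$\dG(\Pi_n^\perp)\Phi_n=0$ and $P_L\le4^L\omega$. Thus
\[
\big(\Phi_n,\dG(P_L^\perp)\Phi_n\big)\le C2^{-L},\qquad
\big(\Phi_n,\dG(P_L)\Phi_n\big)\le C4^{L}.
\]
Let $K_L$ be the projection in $\F$ onto the states with at most $8^L$ photons, all of
them in the range of $P_L$. It has finite rank, and
$1-K_L\le\dG(P_L^\perp)+8^{-L}\dG(P_L)$. Consequently
\begin{equation}\label{tight}
\|(1-K_L)\Phi_n\|^2\le C2^{-L}\qquad\text{for all }n>L .
\end{equation}

{\bf Step 2.} Let $\chi_L$ be the characteristic function of the ball $|X|\le2^L$. By
(\ref{loc}) with $t=2^{-L}$, we have $\|(1-\chi_L)\Phi_n\|^2\le C2^{-L}$ for $n>L$.
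Together with (\ref{tight}) this gives
\[
\|\chi_LK_L\Phi_n\|^2\ge1-C2^{-L}\qquad\text{for all }n>L .
\]
Pass to a subsequence of the $\Phi_n$ with a weak limit $\Phi$. For fixed $L$, the
functions $K_L\Phi_n$ take values in a finite dimensional space and are bounded in
$H^1(\R^{3N})$. By Rellich's theorem, $\chi_LK_L\Phi_n\to\chi_LK_L\Phi$ in norm. Hence
$\|\Phi\|^2\ge1-C2^{-L}$ for every $L$, that is, $\|\Phi\|=1$.

A closed nonnegative form is weakly lower semicontinuous, so $\Phi\in Q$ and
$\wt h[\Phi]=0$. Thus the unit vector $W\Phi$ minimizes the form of $H^V$. It therefore
lies in the domain of $H^V$, and $H^VW\Phi=E^V(N)W\Phi$.
\end{proof}

{\it Remark:} Step 1 needs only that the exponent $3/2$ in Theorem \ref{thm:ir} exceeds
$1$. This margin is the reason why the crude bound (\ref{field}) suffices. The method
does not produce exponential decay or the pointwise bounds on $a(k)\Phi$ found in
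\cite{GLL}, but Theorem \ref{t1} does not call for them.

\appendix

\section{Appendix: FORMS AND WEYL OPERATORS}

\begin{lm}[The form domain]\label{lm:form}
The form $q$ is closed and bounded below on $Q$ and satisfies (\ref{coercive}). A core
is spanned by the antisymmetrized products of $C_c^\infty$ functions of $X$, spin
states, and states in the domain of $H_f$ with finitely many photons.
\end{lm}

\begin{proof}
By (\ref{field}) and the triangle inequality,
\[
C^{-1}e_\psi\le\sum_j\big|\big(p_j+\phi(G^A_{x_j})\big)\psi\big|^2
+|(H_f+1)^{1/2}\psi|^2\le Ce_\psi .
\]
The other terms of $T_\psi$ are at most $C|\psi|e_\psi^{1/2}$ in absolute value. With
(P3) it follows that, for large $C$, the form $q[\psi]+C\|\psi\|^2$ is bounded above and
below by positive multiples of $\int\{e_\psi+(V_++I_+)|\psi|^2\}\,dX$. This is the
closed form of $(\sum_jp_j^2+V_++I_+)\otimes1+1\otimes(H_f+1)$. The statement about the
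core follows because $C_c^\infty(\R^d)$ is a form core for $-\Delta+Y$ whenever
$0\le Y\in L^1_{\rm loc}(\R^d)$; see \cite{Sim}.
\end{proof}

\begin{lm}[Weyl operators]\label{lm:weyl}
Let $X\mapsto\Theta_X$ be a $C^1$ map into the real functions in $\h_\omega$, with
$\omega\Theta_X\in\h_\omega$, and let $W(X)=e^{-i\phi(\Theta_X)}$. Then $W(X)^{\pm1}$
preserve the form domain of $H_f$. On this domain, for $f\in\h_\omega$,
\begin{align*}
W(X)^*\phi(f)W(X)&=\phi(f)-2\operatorname{Im}(\Theta_X,f),\\
W(X)^*H_fW(X)&=H_f+\phi(-i\omega\Theta_X)+\|\omega^{1/2}\Theta_X\|^2 ,
\end{align*}
the latter as forms. For $\psi\in Q$ we have
$p_jW\psi=W\big(p_j-\phi(\nabla_{x_j}\Theta_X)\big)\psi$ in the weak sense.
\end{lm}

\begin{proof}
All but the last assertion are the textbook expression of the shift
$W^*a(k)W=a(k)-i\Theta_X(k)$; see, e.g., \cite{Ar}. Fields of real functions commute, so
$W(X')^*=W(X)^*e^{i\phi(f)}$ with $f=\Theta_{X'}-\Theta_X$. For $\xi$ in the form domain
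of $H_f$,
\[
\big(e^{i\phi(f)}-1\big)\xi=i\int_0^1e^{is\phi(f)}\phi(f)\xi\,ds .
\]
By (\ref{field}), and since $e^{is\phi(f)}\to1$ strongly as $f\to0$, the map
$X\mapsto W(X)^*\xi$ is $C^1$ with gradient $iW(X)^*\phi(\nabla\Theta_X)\xi$. The product
rule, applied to $\langle W(X)^*\xi,\psi(X)\rangle$, gives the last assertion.
\end{proof}

\end{document}
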